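\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ls}{\ell^\star_\alpha}

\title{Predistribution and Redistribution in the\\ Robust Regulation of Labour Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm motivates a worker under moral hazard and limited liability. A regulator who does not know the technology can restrict contracts, impose a minimum wage, and set taxes and subsidies that depend arbitrarily on the contract and on output. We prove a separation theorem: whatever the convex cost of subsidies, worst-case regret is minimised by \emph{one and the same minimum piece rate}, supplemented by optional subsidies for linear contracts. Taxes and minimum wages add nothing, and a lower floor is strictly worse. For any constant marginal cost of funds and any subsidy cap, we find the optimal subsidies and the exact minimax regret. Subsidies always help, but a regulator who favours workers cannot replace the floor by wage and profit taxes.
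\end{abstract}

\noindent A government that wants workers to keep more of what they produce has two kinds of instruments. It can write rules for contracts, such as a minimum wage or a minimum piece rate, or it can tax and subsidise. The first approach is often called \emph{predistribution} and the second \emph{redistribution}. When pay depends on performance the two interact, because both change the incentives that firms choose to provide. Does the case for regulating contracts survive once taxes and subsidies are available? Should the rules depend on the cost of public funds?

\citet{DG}, henceforth DG, study predistribution in isolation. Their regulator gives the worker's surplus a weight $\alpha\ge1$ relative to profit and minimises worst-case regret over unknown technologies. They show that it is optimal to guarantee the worker the share
\[
\ls=\frac{\alpha-1}{2\alpha-1}
\]
of output. Their model excludes taxes and subsidies, and they leave the comparison with these instruments open. It also excludes a minimum wage, since every contract must pay zero when output is zero.

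We remove both restrictions. A policy is now any set of \emph{schemes}, each specifying the worker's take-home pay and the firm's net revenue as functions of output. The treasury makes up the difference. Tax receipts are returned to workers. Subsidies are paid by workers and carry an excess burden, which may be any convex function.

Our main result is a separation theorem (Theorem~\ref{thm:sep}). For every excess burden, some optimal policy authorises all private contracts above the piece rate $\ls$, without taxing or subsidising them, and adds optional subsidies for linear contracts above that floor. Allowing a lower untaxed piece rate is strictly worse. The floor therefore depends only on the regulator's distributive preferences. Fiscal conditions affect only the subsidies offered on top of it.

Our second result solves for the subsidies when a unit of public funds costs $\lambda\ge\alpha$ and subsidies may be capped (Theorem~\ref{thm:exact}). The answer is especially simple when $1/\alpha+1/\lambda\le1$ and the cap is slack. Over a range of piece rates $\ell$ starting at the floor, the state subsidises output so that the firm keeps the share $(1-\ls)^{\alpha/\lambda}(1-\ell)^{1-\alpha/\lambda}$. The minimax regret, in units of maximal expected output, is
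\[
\frac{\alpha^2}{2\alpha-1}\Big(1-\frac1\lambda\Big)^{\lambda/\alpha}.
\]
As $\lambda\to\infty$, this tends to DG's value. For the remaining parameters, the optimal policy also partly insures firms that pay high piece rates against low output.

Our third result shows that redistribution cannot replace predistribution (Theorem~\ref{thm:nec}). If $\alpha>1$, no system of nonlinear wage and profit taxes that leaves contracts unregulated is optimal. Conversely, the floor alone is optimal only when subsidies are impossible (Corollary~\ref{cor:help}).

The proofs rest on one observation. Call a menu \emph{safe} if regret stays below a given level whenever the firm hires. A union of safe menus is safe, since the firm's choice from the union is also her choice from one of its members. Enlarging a menu also makes exit less likely. We can therefore improve an arbitrary policy by adding safe options, without first solving for the optimal subsidies.

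Section~\ref{sec:model} presents the model and Section~\ref{sec:opt} the results. Section~\ref{sec:ext} varies the benchmark and the regulator's knowledge, and Section~\ref{sec:practice} discusses implications. All proofs are in the appendices.

\paragraph{Related literature.} We take the environment, the number $\ls$ and the use of two-outcome technologies with constant profit from DG. The other close antecedent is \citet{GS}, who find the minimax-regret regulation of a monopolist when transfers are costless and unlimited. They balance rents against exit with a price cap, and bound subsidies to limit overproduction. We use both ideas. With a weight $1/\alpha$ on profit, their price cap is the fraction $1-\ls$ of the highest consumer value. The case $\lambda=\alpha\ge2$ of Corollary~\ref{cor:closed} is the counterpart of their solution and has the same value, up to normalisation. Their regulator observes quantity. Ours sees one noisy realisation of output, faces nonlinear contracts, and has costly or limited funds. Neither paper has a separation theorem across costs of funds, or solves the problem with costly subsidies.

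Our objective follows \citet{BM}, with costly public funds as in \citet{LT}. The joint design of minimum wages and taxes is studied without moral hazard by \citet{LS}, \citet{Gerritsen} and \citet{Stratton}. \citet{DNW} study income taxation with performance pay. Linear contracts give guarantees here because they make behaviour depend only on expected output, as in \citet{Carroll}.

\section{Model}\label{sec:model}

The players are a regulator, a firm (she) and a worker (he). All are risk-neutral.

\paragraph{Technologies.} An action $(e,F)$ has a cost $e\ge0$ for the worker and a distribution $F$ of output $y\in\mathbb R_+$ with mean $\mu_F$. Expected output is bounded, and we choose units so that $\mu_F\le1$. A technology $\mathcal T=(k,\mathcal A)$ consists of a production cost $k\ge0$ for the firm and a nonempty set $\mathcal A$ of actions such that $\{(e,\mu_F):(e,F)\in\mathcal A\}$ is compact.\footnote{This ensures that the worker has a best reply to every linear contract. DG assume compactness in total variation instead. Our lower bounds use finite action sets, which satisfy both conditions.}

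\paragraph{Schemes and policies.} A \emph{scheme} is a pair $(w,p)$ of measurable functions of output, of at most linear growth, with $w\ge0$. The worker takes home $w(y)$, the firm keeps $p(y)$, and the state pays the net subsidy $w(y)+p(y)-y$. A \emph{private contract} is a scheme with $p(y)=y-w(y)$. A \emph{policy} is any set $\mathcal M$ of schemes. This covers bans, minimum wages, taxes that depend on the whole contract, and deterministic mechanisms that screen the firm.

\begin{example}[Minimum piece rate]
The regulation $\mathcal C_\ell$ is the set of private contracts with $w(y)\ge\ell y$ for all $y$.
\end{example}

\begin{example}[Wage-and-profit taxes]\label{ex:tax}
Fix measurable functions $\omega\ge0$ and $\psi$ on $\mathbb R_+$, of at most linear growth. The firm may offer any measurable gross wage $g(y)\in[0,y]$. Then $w(y)=\omega(g(y))$ and $p(y)=\psi(y-g(y))$.
\end{example}

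\begin{example}[Plans]
A \emph{plan} $(v,s,z)$, with \emph{index} $v\in(0,1]$, is the scheme
\[
w(y)=(1-v)y,\qquad p(y)=L(y):=s+(z-s)y .
\]
It pays the piece rate $1-v$ and attracts the subsidy $L(y)-vy$, which is affine in output.
\end{example}

\paragraph{Timing.} The regulator chooses $\mathcal M$. The firm and the worker then learn $\mathcal T$. The firm either stays out or offers a scheme in $\mathcal M$. The worker either refuses or takes an action.

\paragraph{Payoffs.} An \emph{outcome} is either no hiring, in which case all payoffs are zero, or a scheme in $\mathcal M$ and an action that maximises the worker's surplus and makes it nonnegative. Profit, the worker's surplus, the subsidy and total surplus are then
\begin{gather*}
\Pi=\E_F[p]-k,\qquad WS=\E_F[w]-e,\qquad T=\E_F[w+p]-\mu_F,\\
S=\mu_F-e-k=\Pi+WS-T .
\end{gather*}
The regulator's payoff is
\[
\Pi+\alpha\,WS-\alpha\big(T+\Gamma(T)\big),\qquad\alpha\ge1 .
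\]
The \emph{excess burden} $\Gamma\colon\mathbb R\to[0,\infty]$ is convex, lower semicontinuous and zero on $(-\infty,0]$.

\begin{example}[Linear cost of funds]\label{ex:linear}
Given $\lambda\ge\alpha$ and a cap $\bar T\in[0,\infty]$, let $\Gamma(T)=(\lambda/\alpha-1)T$ for $0\le T\le\bar T$, and $\Gamma(T)=\infty$ for $T>\bar T$. Financing is lump-sum when $\lambda=\alpha$. Subsidies are impossible when $\bar T=0$.
\end{example}

\paragraph{Regulator's regret.} Let $S^\star$ be the larger of $0$ and the maximal total surplus. The first-best payoff is $\alpha S^\star$. It is what a regulator would obtain by dictating the action and giving the surplus to the worker. The shortfall from it equals $\alpha$ times the \emph{loss}
\begin{equation}\label{eq:loss}
S^\star-S+\beta\Pi+\Gamma(T),\qquad\text{where }\beta=1-1/\alpha .
\end{equation}
Under an arbitrary policy the firm may have no best offer. We therefore call a sequence of outcomes an \emph{equilibrium sequence} if profit tends to its supremum over all outcomes. The regret $R(\mathcal M,\mathcal T)$ is $\alpha$ times the supremum, over equilibrium sequences, of the upper limit of the loss.\footnote{Constant equilibrium sequences are the usual equilibria. If the firm always has a best offer, our lower bounds also hold with constant sequences only. DG measure regret against a regulator who knows the technology but cannot dictate the action. Section~\ref{sec:ext} treats that benchmark.}

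\paragraph{Regulator's objective.} Let $WCR(\mathcal M)=\sup_{\mathcal T}R(\mathcal M,\mathcal T)$ and $\bar R=\inf_{\mathcal M}WCR(\mathcal M)$. A policy is \emph{optimal} if its worst-case regret is $\bar R$. Throughout, we write
\[
c=1-\ls=\frac1{1+\beta},\qquad\text{so that}\qquad \ls=\beta c .
\]
The \emph{floor plan} $(c,0,c)$ is the private linear contract with piece rate $\ls$.

\section{Optimal Policy}\label{sec:opt}

\subsection{Main Result}

\begin{theorem}[Separation]\label{thm:sep}
Let $\alpha\ge1$ and let $\Gamma$ be any excess burden. Then $0<\bar R<\infty$, and:
\begin{enumerate}[(i)]
\item There is an optimal policy that consists of the minimum piece rate regulation $\mathcal C_{\ls}$ and a set of plans with piece rates of at least $\ls$.
\item Any policy that contains a private linear contract with piece rate $\ell<\ls$ has worst-case regret at least $\dfrac{1-\ell}{1-\ls}\,\bar R$.
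\end{enumerate}
\end{theorem}

The policy in (i) has no minimum wage. It also collects no tax in expectation. A firm would never choose a plan that taxed her, because the private contract with the same piece rate is available and induces the same action. Part (ii) identifies $\ls$ as the lowest floor compatible with optimality, for every $\Gamma$.

\subsection{Proof Sketch}

\paragraph{Step 1: Three tests.} Suppose a policy keeps the loss below $r$. We confront it with technologies that have two output levels. Each scheme then looks like a plan, apart from a base wage and a slope that may be negative. We obtain three inequalities (Lemma~\ref{lem:nec}). The first bounds subsidies, which could otherwise attract firms that destroy surplus. The second bounds the loss when the firm hires but induces too little output. The third bounds the loss when she stays out. We call a set of plans \emph{safe} if it passes the first two tests.

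\paragraph{Step 2: The floor plan can always be added.} Take an action set whose least productive action is costless and has mean $m$. Suppose the firm can do no better than to induce this action, without subsidy, for a revenue of $\pi$. Let $A$ be the maximal surplus before the production cost. If $k=0$, she hires and the loss is $A-m+\beta\pi$. If $k=\pi$, she may stay out and the loss is $A-\pi$.

Subsidies matter through $A$: they limit how productive the unused actions can be before the firm wants to induce them. But $A$ appears in both losses, and the two are equal exactly when $\pi=cm$. Any policy that passes the tests can therefore let the firm keep the share $c$ and remain safe (Lemma~\ref{lem:floor}). This cancellation is why the floor does not depend on $\Gamma$.

\paragraph{Step 3: Back to all technologies.} Once the floor plan is available, safety implies the third test. Plans with lower piece rates can be deleted, and all private contracts above the floor can be added. The envelope theorem then bounds the loss by $r$ for every technology (Lemma~\ref{lem:ver}). Finally, multiplying all plans by $a<1$ multiplies the safety level by $a$. This gives part (ii) and the existence of an optimum.

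\subsection{Optimal Subsidies}

We now take the linear cost of Example~\ref{ex:linear} and write
\[
\kappa=\lambda/\alpha-1,\qquad\theta=\frac{\kappa}{1+\kappa},\qquad\gamma=\beta+\kappa,\qquad u_0=\ee^{1-\beta},\qquad\bar u=1/\beta ,
\]
with $\bar u=\infty$ if $\beta=0$. The solution is described by one function $h$. Set $h(u)=1/u$ for $0<u\le u_0$. For $u_0\le u<\bar u$, define $h(u)$ and $x(u)\in(0,u)$ by
\begin{equation}\label{eq:h}
(1+\kappa)\,u\,h(u)=\gamma+\int_{x(u)}^uh(\xi)\,d\xi,\qquad
\beta u+\int_{x(u)}^u(u-\xi)h(\xi)\,d\xi=1 .
\end{equation}
Lemma~\ref{lem:h} constructs the solution and extends it to $\bar u$ when $\bar u$ is finite. It shows that $q(u):=uh(u)$ decreases from $q(u_0)=1$ and stays above $\theta$. Hence
\[
t(u)=c\,q(u)^\kappa\big(1-q(u)\big)\qquad\text{and}\qquad\rho(u)=c\,q(u)^\kappa h(u)
\]
are respectively increasing from zero and decreasing, with $\rho(u)\to0$ if $\bar u=\infty$. Let $u^\star$ be the largest $u\in[u_0,\bar u]$ such that $t(u)\le\min\{\bar T,\alpha\rho(u)\}$. Write $t=t(u^\star)$, $\rho=\rho(u^\star)$ and $\hat v=\rho u^\star\le c$.

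\begin{theorem}[Exact solution]\label{thm:exact}
For all $\lambda\ge\alpha\ge1$ and $\bar T\in[0,\infty]$,
\[
\bar R=\alpha\rho+(\lambda-1)t .
\]
An optimal policy consists of $\mathcal C_{\ls}$ and one plan for each piece rate $1-v\in[\ls,1)$:
\begin{enumerate}[(a)]
\item if $\hat v\le v\le c$, the firm keeps $c^{1-\theta}v^\theta y$;
\item if $0<v\le\hat v$, the subsidy is $ty+s(v)(1-y)$, where $s(v)=t+v-v/q(v/\rho)$.
\end{enumerate}
The two formulas agree at $v=\hat v$, and $s(v)$ falls from $t$ to $0$ as $v$ rises to $\hat v$.
\end{theorem}

The subsidy per unit of output is zero at the floor and rises with the piece rate until it reaches $t$. Beyond that point, the regulator rewards a higher piece rate with a payment $s(v)$ for low output. Expected subsidies never exceed $t$. The inequality $t\le\alpha\rho$ is the constraint that keeps the regret from subsidising worthless firms below $\bar R$. When neither it nor the cap binds, the payment $s(v)$ is unnecessary.

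\begin{corollary}\label{cor:closed}
Suppose that $1/\alpha+1/\lambda\le1$ and $\bar T\ge(c/\lambda)(1-1/\lambda)^{\kappa}$. Then
\[
\bar R=\frac{\alpha^2}{2\alpha-1}\Big(1-\frac1\lambda\Big)^{\lambda/\alpha}.
\]
It is optimal to impose $\mathcal C_{\ls}$ and, for each piece rate $\ell\in[\ls,1-\bar R/\alpha]$, to offer the output subsidy that raises the firm's share to $(1-\ls)^{\alpha/\lambda}(1-\ell)^{1-\alpha/\lambda}$.
\end{corollary}

For $\alpha=2$, the floor is one third. Without subsidies the minimax regret is about $0.809$. With uncapped subsidies it is about $0.726$ if $\lambda=3$, and exactly $2/3$ if $\lambda=2$.

\subsection{Characteristics of Optimal Policies}

Optimal policies are not unique. However, each of them removes the firm's gain from paying less than the floor at one critical level of expected output, and does so at every scale of realised output.

\begin{theorem}[Necessity]\label{thm:nec}
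Suppose the cost of funds is linear and $\alpha>1$. There is $m^\star\in(0,1]$ such that the following hold.
\begin{enumerate}[(i)]
\item Take any optimal policy and any $Y\ge1$, and let output have support in $\{0,Y\}$ and mean $m^\star$. No scheme gives the firm an expected revenue above $(1-\ls)m^\star$. Schemes with $w(Y)-w(0)\ge\ls Y$ give her revenues arbitrarily close to this amount.
\item No wage-and-profit tax system (Example~\ref{ex:tax}) is optimal.
\end{enumerate}
\end{theorem}

Part (ii) follows because a profit tax does not observe the scale of output. To make the first $\ls Y$ of incentive pay free for the firm at every scale $Y$, it would have to confiscate all marginal profit.

\subsection{When Are Subsidies Beneficial?}

\begin{corollary}\label{cor:help}
Let $R_0=\alpha\,\ee^{-1/\alpha}(1-\ls)$, the minimax regret found by DG.
\begin{enumerate}[(i)]
\item If subsidies are impossible, then $\bar R=R_0$ and $\mathcal C_{\ls}$ is optimal among all policies, including those with taxes and minimum wages.
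\item If $\Gamma(T)<\infty$ for some $T>0$, then $\bar R<R_0$. With a linear cost of funds, the derivative of $\bar R$ with respect to $\bar T$ at $\bar T=0$ is $-1$, whatever $\alpha$ and $\lambda$.
\end{enumerate}
\end{corollary}

Subsidies help even when they are very costly, because they need not be paid in the technologies that are worst for the floor alone. Their availability limits how much surplus a firm can pass up. In particular, DG's conclusion that laissez-faire is optimal for $\alpha=1$ depends on the absence of subsidies.

\section{Other Benchmarks and Additional Knowledge}\label{sec:ext}

DG compare realised payoffs with those of a regulator who knows the technology but still faces moral hazard. The corresponding \emph{informed benchmark} here is the supremum of the regulator's payoff over all schemes and outcomes with $\Pi\ge0$.

\begin{proposition}\label{prop:ext}
Theorems~\ref{thm:sep}--\ref{thm:nec} hold, with the same value $\bar R$, under each of the following changes.
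\begin{enumerate}[(i)]
\item Regret is measured against the informed benchmark, and financing is lump-sum up to an arbitrary cap $\bar T\in[0,\infty]$.
\item The regulator knows that there are finitely many actions, and that costlier actions are more productive in the likelihood-ratio order.
\item A fixed fraction of any expected tax receipts is wasted.
\end{enumerate}
\end{proposition}

With $\bar T=0$, part (i) extends DG's optimality theorem to taxes and minimum wages under their own notion of regret.

\section{Policies in Practice}\label{sec:practice}

DG discuss minimum rates for piecework and platform work. Such rules are often set by an authority that does not control the tax system. Theorem~\ref{thm:sep} gives conditions under which this division of tasks costs nothing: the floor can be chosen without knowing the cost of public funds. The converse does not hold, since the optimal subsidies are built around the floor. They are conditional on paying more than the minimum. In Corollary~\ref{cor:closed}, the state bears the fraction $\alpha/\lambda$ of the first increase in the piece rate above the floor.

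\section{Concluding Remarks}

In this model the two kinds of instrument have different jobs. The floor divides output between the firm and the worker, and subsidies encourage the firm to provide stronger incentives. Neither makes the other redundant.

The analysis has limits. The worker is risk-neutral, so a minimum wage has no insurance role. Tax receipts are worth no more than money in workers' hands. Policies are deterministic and ask nothing of the worker. Finally, when subsidies carry a positive finite excess burden, our results use the first-best benchmark. We have not solved that case for the informed benchmark, and the floor may then differ.

\appendix

\section{Proof of Theorem~\ref{thm:sep}}\label{app:A}

\subsection{Safe sets of plans}

For $r\ge0$, let
\[
\tau(r)=\max\{T\ge0:T+\Gamma(T)\le r\}.
\]
Convexity gives $a\tau(r)\le\tau(ar)$ for $a\in(0,1]$. Let $K$ be a set of plans whose intercepts $s$ are at most $\sigma$. For $\pi>\sigma$ and $\xi\in[0,1]$, define
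\[
\mu^K_\pi(\xi)=\min\Big\{1,\ \inf\Big\{\frac{\pi-s}{z-s}:(v,s,z)\in K,\ v\le\xi,\ z>s\Big\}\Big\}.
\]
This is the largest mean in $[0,1]$ at which no plan of index at most $\xi$ gives the firm more than $\pi$. We drop the superscript when $K$ is clear. The function is nonincreasing in $\xi$ and in $K$, and concave in $\pi$. Since $s\le\sigma$,
\begin{equation}\label{eq:cont}
\mu_{\pi'}\le\frac{\pi'-\sigma}{\pi-\sigma}\,\mu_\pi\qquad\text{for }\sigma<\pi\le\pi' .
\end{equation}

\begin{definition}
Let $0\le\sigma\le\tau(r)$. A set $K$ is \emph{$(r,\sigma)$-safe} if every plan $(v,s,z)\in K$ satisfies $s\le\sigma$ and $z\le v+\tau(r)$, and
\begin{equation}\label{eq:safe}
\int_0^v\big(\mu^K_\pi(\xi)-m\big)^+d\xi+\beta\pi+\Gamma(\pi-vm)\le r
\end{equation}
for every $m\in[0,1]$ with $\pi:=L(m)>\sigma$. It is \emph{$r$-safe} if it is $(r,\tau(r))$-safe.
\end{definition}

Every plan in such a set satisfies $L(m)-vm\le\tau(r)$ for $m\in[0,1]$. Consequently,
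\begin{equation}\label{eq:basic}
\mu_\pi(\xi)\ge\min\{1,(\pi-\tau(r))/\xi\}\qquad\text{for }\pi>\tau(r),\ \xi>0 .
\end{equation}

\begin{lemma}\label{lem:ops}
\begin{enumerate}[(i)]
\item An $(r,\sigma)$-safe set is $r'$-safe for all $r'\ge r$. Unions of $r$-safe sets are $r$-safe. Deleting all plans with $v>c$ preserves safety.
\item If $K$ is $r$-safe and $a\in(0,1]$, then $aK=\{(av,as,az):(v,s,z)\in K\}$ is $ar$-safe.
\item If $r>0$ and $\tau=\tau(r)$, then $\{(v,\tau,\tau+v):0<v\le\eta\}$ is $r$-safe for small $\eta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\tau$ is nondecreasing, and adding plans lowers $\mu_\pi$. Inequality \eqref{eq:safe} for a plan involves only plans of weakly smaller index.

(ii) We have $\mu^{aK}_{a\pi}(a\xi)=\mu^K_\pi(\xi)$ and $\Gamma(aT)\le a\Gamma(T)$. So $aK$ is $(ar,a\tau(r))$-safe.

(iii) The left side of \eqref{eq:safe} is at most $2\eta+\beta\tau+\Gamma(\tau)$. Moreover $\beta\tau+\Gamma(\tau)<r$, because $\beta<1$ and $r>0$.
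\end{proof}

\subsection{Necessary conditions}

Fix a policy and $Y\ge1$. For $m\in[0,1]$, let $B_m$ be the distribution on $\{0,Y\}$ with mean $m$. To each scheme associate
\[
\ell=\frac{w(Y)-w(0)}Y,\qquad v=1-\ell^+,\qquad L(m)=\E_{B_m}[p],\qquad s=L(0),\qquad z=L(1).
\]
Under $B_m$ the worker is paid $w(0)+\ell m$, which is at least $(1-v)m$ since $w\ge0$.

\begin{lemma}\label{lem:nec}
Suppose $WCR(\mathcal M)\le\alpha r<\infty$ and let $\tau=\tau(r)$. Let $K_Y$ be the set of triples $(v,s,z)$ of the schemes with $z>\tau$. Then every scheme has $s\le\tau$, the set $K_Y$ is an $r$-safe set of plans, and
\begin{equation}\label{eq:exit}
\int_0^1\mu^{K_Y}_\pi(\xi)\,d\xi\le\pi+r\qquad\text{for all }\pi>\tau .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: Subsidies are bounded.} Take a scheme and a mean $m$ with $L(m)>0$, and let $T_0$ be its subsidy under $B_m$. Consider the single action $(\E_{B_m}[w],B_m)$ and the cost $k=L(m)-\varepsilon$, for small $\varepsilon>0$. The firm can earn $\varepsilon$, so along any equilibrium sequence she eventually hires with $\Pi>0$. Then $-S=T_0-\varepsilon$ and $T=\Pi+WS-S\ge-S$. By \eqref{eq:loss},
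\[
T_0-\varepsilon+\Gamma(T_0-\varepsilon)\le r .
\]
Hence $T_0\le\tau$. Taking $m=0$ shows that $s\le\tau$ for every scheme. Taking $m=1$ shows that $z\le v+\tau$ whenever $z>\tau$. In particular, $v>0$ on $K_Y$.

\emph{Step 2: Test technologies.} Fix $\pi>\tau$, $m\in[0,1]$, $\delta\in[0,1)$ and points $1\ge\xi_0>\dots>\xi_N=0$. Consider the actions $(e_j,B_{m_j})$ given by $m_0=m$, $e_0=(1-\xi_0)m$ and, for $j\ge1$,
\[
m_j=\max\{m,(1-\delta)\mu_\pi(\xi_j)\},\qquad e_j=e_{j-1}+(1-\xi_j)(m_j-m_{j-1}).
\]
The means are nondecreasing. Under a scheme with slope $\ell$, the worker gains $(\ell-1+\xi_j)(m_j-m_{j-1})$ by moving from action $j-1$ to action $j$. We record three facts.

(a) Action $0$ is a best reply if $\ell\le1-\xi_0$.

(b) In any outcome with mean above $m$, the firm's revenue is at most $\pi-\delta(\pi-\tau)$. Indeed, the action coincides with some action $j$ with $m_j>m_{j-1}$, so the scheme has $v\le\xi_j$. If $z\le\tau$, then $L\le\tau$ on $[0,1]$. Otherwise $L(\mu_\pi(\xi_j))\le\pi$ and $L(0)\le\tau$, so $L(m_j)\le(1-\delta)\pi+\delta\tau$.

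(c) Summation by parts gives
\[
m_N-e_N=\xi_0m+\sum_{j=1}^{N-1}(\xi_j-\xi_{j+1})(m_j-m).
\]
This tends to $\xi_0m+\int_0^{\xi_0}(\mu_\pi-m)^+$ as $\delta$ and the mesh tend to zero.

\emph{Step 3: Production.} Take $(v,s,z)\in K_Y$ and $m$ with $\pi=L(m)>\tau$. Use Step 2 with $\xi_0=v$, $\delta>0$ and $k=0$. By (a), the scheme behind this plan induces action $0$. The worker accepts it and the firm earns $\pi$. By (b), every equilibrium sequence eventually uses action $0$, and $\liminf\Pi\ge\pi$. Along it, $S=vm$ and $T\ge\Pi-vm$. Since $\Gamma$ is nondecreasing and lower semicontinuous,
\[
m_N-e_N-vm+\beta\pi+\Gamma(\pi-vm)\le r .
\]
Now (c) gives \eqref{eq:safe}.

\emph{Step 4: No production.} Use Step 2 with $\xi_0=1$, $m=0$, $\delta=0$ and $k=\pi$. Action $0$ yields a revenue of at most $\tau$, and by (b) the other actions yield at most $\pi$. So staying out is optimal, and $m_N-e_N-\pi\le r$. Now (c) gives \eqref{eq:exit}.
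\end{proof}

\begin{lemma}\label{lem:floor}
If $K$ is $r$-safe and satisfies \eqref{eq:exit}, then $K\cup\{(c,0,c)\}$ is $r$-safe.
\end{lemma}
\begin{proof}
Adding a plan lowers $\mu_\pi$. It therefore suffices to show that, for $m\in[0,1]$ with $\pi=cm>\tau(r)$,
\[
\int_0^1(\mu^K_\pi-m)^++\beta\pi\le r .
\]
If $\mu^K_\pi(1)\ge m$, then by \eqref{eq:exit} the integral is at most $r+\pi-m=r-\beta\pi$. Otherwise some $(v,s,z)\in K$ has $L(m')=\pi$ with $m'<m$. Then $\mu^K_\pi\le m'$ on $[v,1]$, and the claim follows from \eqref{eq:safe} for this plan at $m'$.
\end{proof}

\subsection{Sufficient conditions}

\begin{lemma}\label{lem:ver}
Let $K$ be $(r,\sigma)$-safe. Suppose it contains the floor plan, contains no plan with $v>c$, and contains plans with $s=\sigma<z$ and arbitrarily small $v$. Then $WCR(\mathcal C_{\ls}\cup K)\le\alpha r$.
\end{lemma}
\begin{proof}
Fix a technology and an equilibrium sequence. Passing to a subsequence, we may assume that the firm either always hires or never hires. Let
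\[
U(\xi)=\max\Big\{0,\ \max_{(e,F)\in\mathcal A}\big((1-\xi)\mu_F-e\big)\Big\}.
\]
This function is convex and Lipschitz, $U(1)=0$, and $S^\star=(U(0)-k)^+$.

Suppose first that $S^\star=0$. Without hiring the loss is zero. With hiring it equals $T+\Gamma(T)-WS-(1-\beta)\Pi$. Since $T\le\tau(r)$ and $\liminf\Pi\ge0$, its upper limit is at most $r$.

From now on, $U(0)>k$. Let $\hat\pi$ be the supremum of the firm's revenue over hiring outcomes. Under a plan with $s=\sigma<z$ and small $v$, the worker accepts and takes an action with positive mean. So $\hat\pi>\sigma$. We claim that
\begin{equation}\label{eq:env}
-U'(\xi)\le\mu_\pi(\xi)\qquad\text{for almost all }\xi\in(0,1),\text{ whenever }\pi\ge\hat\pi .
\end{equation}
Indeed, suppose $-U'(\xi)>0$. Then $U(\xi)>0$, so the worker accepts every plan of index $v\le\xi$. By convexity, his action has mean at least $-U'(\xi)$. The function $L$ is at most $\pi$ at this mean and at $0$, hence also at $-U'(\xi)$. This proves \eqref{eq:env}.

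\emph{No hiring.} Here $k\ge\hat\pi>\sigma$. If $k\le c$, the floor plan gives $\mu_k\le k/c$ on $[c,1]$. By \eqref{eq:env}, and by \eqref{eq:safe} for the floor plan at $m=k/c$,
\[
U(0)\le\frac kc+\int_0^c\Big(\mu_k-\frac kc\Big)^+\le\frac kc+r-\beta k=k+r .
\]
If $k>c$, then $U(0)-k<1-c=\beta c$. Moreover $\beta c\le r$: use \eqref{eq:safe} for the floor plan at $m=1$ if $c>\sigma$, and $r\ge\sigma\ge c$ otherwise.

\emph{Hiring.} The revenue $\pi$ tends to $\hat\pi$, so eventually $\pi>\sigma$. For each outcome there are a plan $(v,s,z)\in K$ and $m\in[0,1]$ such that
\begin{equation}\label{eq:rep}
\pi=L(m),\qquad T=\pi-vm,\qquad S+k\ge U(v)+vm .
\end{equation}
If the firm offers a plan, take that plan and $m=\mu_F$. If she offers a contract in $\mathcal C_{\ls}$, take the floor plan and $m=\pi/c$. In that case $\pi\le c\mu_F\le c$, $T=0$ and $WS\ge U(c)$, which gives \eqref{eq:rep}. By \eqref{eq:env}, \eqref{eq:rep} and $\Pi\le\pi$, the loss is at most
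\[
\int_0^v(\mu_{\hat\pi}-m)+\beta\pi+\Gamma(\pi-vm).
\]
By \eqref{eq:cont} and \eqref{eq:safe}, this is at most $r+(\hat\pi-\pi)/(\pi-\sigma)$, which tends to $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $r^\star=\bar R/\alpha$. The empty policy gives $r^\star\le1$. In Lemma~\ref{lem:nec}, take $\pi=\tau+1/\ee$. Then \eqref{eq:basic} and \eqref{eq:exit} give $2/\ee\le\tau+1/\ee+r$. Since $\tau\le r$, we obtain $r^\star\ge1/(2\ee)$.

Suppose that $r>0$ and some $r$-safe set contains the floor plan. Add the plans of Lemma~\ref{lem:ops}(iii) and delete those with $v>c$. By Lemma~\ref{lem:ver}, we obtain a policy of the form in part (i) whose worst-case regret is at most $\alpha r$.

(i) It remains to find such a set for $r=r^\star$. Take policies with worst-case regrets $\alpha r_n\to\alpha r^\star$. By Lemmas~\ref{lem:nec} and~\ref{lem:floor}, there are $r_n$-safe sets $K_n$ containing the floor plan. Let $a_n=r^\star/r_n$. By Lemma~\ref{lem:ops}, $K=\bigcup_na_nK_n$ is $r^\star$-safe.

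Fix $m<1$ with $\pi=cm>\tau(r^\star)$. For large $n$, apply \eqref{eq:safe} to the plan $(a_nc,0,a_nc)$ at $m/a_n$. Letting $n\to\infty$ gives $\int_0^c(\mu^K_\pi-m)^++\beta\pi\le r^\star$. If $c>\tau(r^\star)$, letting $m\to1$ gives $\beta c\le r^\star$, which is the case $m=1$. So $K\cup\{(c,0,c)\}$ is $r^\star$-safe.

(ii) Let the policy have worst-case regret $\alpha r<\infty$, and take $K_Y$ for $Y=1$. Either $(1-\ell,0,1-\ell)\in K_Y$, or $1-\ell\le\tau(r)$, in which case adding this plan trivially preserves safety. Multiply the resulting set by $a=c/(1-\ell)<1$. This gives an $ar$-safe set containing the floor plan. Hence $r^\star\le ar$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact} and Its Corollaries}

\subsection{The candidate}

\begin{lemma}\label{lem:h}
System \eqref{eq:h} has a continuously differentiable solution on $[u_0,\bar u)$ with $x(u_0)=q(u_0)=1$, $x'>0$, $q'<0$ and $(1+\kappa)q>\gamma$. If $\beta>0$, it extends continuously to $\bar u$, with $x(\bar u)=\bar u$ and $q(\bar u)=\gamma/(1+\kappa)=1-1/\lambda$.
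\end{lemma}
\begin{proof}
Note that $1<u_0<\bar u$. With $h(u)=q(u)/u$, consider
\begin{equation}\label{eq:ode}
x'=\frac{(1+\kappa)q-\kappa}{(u-x)\,h(x)},\qquad(1+\kappa)q'=\frac qu-\frac{(1+\kappa)q-\kappa}{u-x},\qquad x(u_0)=q(u_0)=1 .
\end{equation}
While $0<x<u$ and $q>0$, the term $h(x)$ refers to a part of $h$ that is already constructed, positive and locally Lipschitz. So \eqref{eq:ode} is locally an ordinary differential equation. Let $[u_0,u_1)\subset[u_0,\bar u)$ be the maximal interval on which it has such a solution.

Both equations in \eqref{eq:h} hold at $u_0$. Differentiation shows that the first is preserved, and then that the second is. By the first,
\[
x'=\frac{\beta+\int_x^uh}{(u-x)h(x)}>0,\qquad(1+\kappa)q'=h(u)-\frac{\beta+\int_x^uh}{u-x}.
\]
At a first point where $q'\ge0$, the function $h$ would have been strictly decreasing so far, and the last formula would give $q'<0$. So $q'<0$ throughout.

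Thus $x\ge1$ and $h\le1$ on $[1,u_1)$. The second equation in \eqref{eq:h} then gives $(u-x)^2\ge2(1-\beta u)$ and $\int_x^uh\ge(1-\beta u)/u$. If $u_1<\bar u$, both $u-x$ and $q$ stay bounded away from zero, and the solution extends beyond $u_1$. So $u_1=\bar u$.

If $\beta>0$, then $h\ge\beta\gamma/(1+\kappa)>0$. As $u\to\bar u$, the second equation gives $u-x\to0$, and the first gives $q\to\gamma/(1+\kappa)$.
\end{proof}

Write $q^\star=q(u^\star)$ and
\[
\hat r=\rho+\gamma t,\qquad\pi^\star=t+\rho\,x(u^\star),\qquad m^\star=\pi^\star/c,\qquad b(v)=c^{1-\theta}v^\theta .
\]
We must show that $\bar R=\alpha\hat r$. The definitions give $\hat v=c(q^\star)^{1+\kappa}$ and $b(\hat v)=c(q^\star)^\kappa=\hat v+t$. In particular, $s(\hat v)=0$ and $\pi^\star\le b(\hat v)\le c$.

Here $\tau(r)=\min\{\bar T,r/(1+\kappa)\}$, and $t\le\alpha\rho$ is equivalent to $(1+\kappa)t\le\hat r$. So $t\le\tau(\hat r)$, with equality if $u^\star<\bar u$. If $u^\star=\bar u$, direct substitution gives
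\begin{equation}\label{eq:end}
\pi^\star=b(\hat v),\qquad\hat r=\gamma\pi^\star-\kappa\hat v=\hat v<\pi^\star .
\end{equation}
In both cases $\pi^\star>\tau(\hat r)$.

Let $K^\star=\{(v,s(v),z(v)):0<v\le c\}$ be the plans of Theorem~\ref{thm:exact}. Thus $z(v)=v+t$ for $v\le\hat v$, while $s(v)=0$ and $z(v)=b(v)$ for $v\ge\hat v$. The function $z$ is nondecreasing. Since $q$ is nonincreasing, $0\le s(v)\le t$, and $s(v)=t$ for $v\le\rho u_0$. The function $b(v)-v$ is concave and vanishes at $c$. Its value at $\hat v$ is $t$, and its slope there is $\theta/q^\star-1\le0$. So all expected subsidies lie in $[0,t]$.

For $\pi>t$ and $v\in(0,c]$, define
\[
\nu_\pi(v)=\min\Big\{1,\frac{\pi-s(v)}{z(v)-s(v)}\Big\},\qquad
J(v,\pi)=\int_0^v\nu_\pi-(1+\kappa)\,v\,\nu_\pi(v)+\gamma\pi .
\]
The function $\nu_\pi$ is continuous and equals $1$ near zero. For $u\le u^\star$ and $x>0$,
\begin{equation}\label{eq:nu}
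\nu_{t+\rho x}(\rho u)=1-(u-x)^+h(u).
\end{equation}

\begin{lemma}\label{lem:J}
We have $J(v,\pi)\le\hat r$ whenever $t<\pi\le z(v)$. Equality holds at $(\rho u,\,t+\rho x(u))$ for $u\in[u_0,u^\star]$, and at $(v,\pi^\star)$ for $v\in[\hat v,c]$.
\end{lemma}
\begin{proof}
For $0<x\le u\le u^\star$, \eqref{eq:nu} gives $J(\rho u,t+\rho x)=\gamma t+\rho D(u,x)$, where
\[
D(u,x)=(1+\kappa)u(u-x)h(u)-\kappa u-\int_x^u(\xi-x)h(\xi)\,d\xi+\gamma x .
\]
If $u\le u_0$, then $D=x\ln(u/x)+\beta x\le u\,\ee^{\beta-1}\le1$. If $u\ge u_0$, the derivative $\partial_xD=\gamma+\int_x^uh-(1+\kappa)uh(u)$ is decreasing in $x$ and vanishes at $x(u)$. By \eqref{eq:h},
\[
D(u,x(u))=\beta u+\int_{x(u)}^u(u-\xi)h(\xi)\,d\xi=1 .
\]
This settles the case $v\le\hat v$.

For $v\ge\hat v$ and $\pi\le b(v)$ we have $\nu_\pi(v)=\pi/b(v)$, so $\partial_vJ=\nu_\pi-(1+\kappa)(1-\theta)\nu_\pi=0$. If $\pi\le b(\hat v)$, it follows that $J(v,\pi)=J(\hat v,\pi)$, and we are done. Otherwise $\kappa>0$ and $J(v,\pi)=\gamma\pi-\kappa v_\pi$, where $v_\pi=c(\pi/c)^{1/\theta}$ solves $b(v_\pi)=\pi$. This expression is concave in $\pi$. Its slope at $\pi=b(\hat v)$ is $\gamma-(1+\kappa)q^\star\le0$. So it is at most $J(\hat v,b(\hat v))\le\hat r$.
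\end{proof}

\subsection{Upper bound}

We check that $K^\star$ is $(\hat r,t)$-safe. Take a plan of index $v$ and a mean $m$ with $\pi=L(m)>t$. If $m=1$, the left side of \eqref{eq:safe} equals $J(v,z(v))\le\hat r$.

If $m<1$, let $v'\le v$ be the smallest index with $\nu_\pi(v')=m$. Then $\mu_\pi\le\nu_\pi$ everywhere, $\nu_\pi>m$ below $v'$, and $\mu_\pi\le m$ above $v'$. So the left side of \eqref{eq:safe} is at most
\[
\int_0^{v'}(\nu_\pi-m)+\beta\pi+\kappa(\pi-v'm)=J(v',\pi)\le\hat r .
\]
The set $K^\star$ meets the other conditions of Lemma~\ref{lem:ver}. Hence $WCR(\mathcal C_{\ls}\cup K^\star)\le\alpha\hat r$.

\subsection{Lower bound}

\begin{lemma}\label{lem:comp}
Let $K$ be $\hat r$-safe. If $\pi>\tau(\hat r)$, $v\in(0,1]$ and $\mu_\pi(v)<1$, then
\begin{equation}\label{eq:key}
\int_0^v\mu_\pi-(1+\kappa)\,v\,\mu_\pi(v)+\gamma\pi\le\hat r .
\end{equation}
Moreover, $\mu_{\pi^\star}\ge\nu_{\pi^\star}$ on $(0,c]$.
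\end{lemma}
\begin{proof}
There are plans with indices $v_j\le v$ and means $m_j\downarrow\mu_\pi(v)$ such that $L_j(m_j)=\pi$. On $[v_j,v]$ we have $\mu_\pi\le m_j$. Since $\Gamma(T)\ge\kappa T$ for all real $T$, \eqref{eq:safe} gives
\[
\int_0^v(\mu_\pi-m_j)^++\beta\pi+\kappa(\pi-vm_j)\le\hat r .
\]
Letting $j\to\infty$ proves \eqref{eq:key}.

\emph{Step 1: Indices up to $\hat v$.} Suppose first that $u^\star=\bar u$. A plan with $v\le\hat v$ and $z>\pi^\star$ would violate \eqref{eq:safe} at $m=1$, because $\gamma z-\kappa v>\hat r$ by \eqref{eq:end}. So $\mu_{\pi^\star}=1$ on $(0,\hat v]$.

Now suppose that $u^\star<\bar u$, so that $\tau(\hat r)=t$. For $u\le u^\star$ and $x>0$, let
\[
\Delta(u,x)=\nu_{t+\rho x}(\rho u)-\mu_{t+\rho x}(\rho u),\qquad
\varepsilon=\sup_{u_0\le u\le u^\star}\Delta(u,x(u))^+\le1 .
\]
By \eqref{eq:basic} and \eqref{eq:nu}, $\Delta(u,x)\le0$ if $u\le u_0$, and $\Delta(u,x)=0$ if $x\ge u$. On $(0,u]$, the function $\Delta(u,\cdot)$ is affine minus concave, hence convex. Therefore
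\begin{equation}\label{eq:Delta}
\Delta(u,x)\le\varepsilon\qquad\text{whenever }u_0\le u\le u^\star\text{ and }x\ge x(u).
\end{equation}
If $\Delta(u,x(u))>0$, then \eqref{eq:key} applies at $v=\rho u$ and $\pi=t+\rho x(u)$. Subtract the equality in Lemma~\ref{lem:J}. Since $x(\cdot)$ is increasing, \eqref{eq:Delta} gives
\[
(1+\kappa)\,u\,\Delta(u,x(u))\le\int_0^u\Delta(\xi,x(u))\,d\xi\le(u-u_0)\,\varepsilon .
\]
Hence $\varepsilon\le(1-u_0/u^\star)\varepsilon$, so $\varepsilon=0$. Taking $x=x(u^\star)$ in \eqref{eq:Delta} gives $\mu_{\pi^\star}\ge\nu_{\pi^\star}$ on $(0,\hat v]$.

\emph{Step 2: Indices in $[\hat v,c]$.} Let $d(v)=(\nu_{\pi^\star}(v)-\mu_{\pi^\star}(v))^+$, which vanishes on $(0,\hat v]$. If $d(v)>0$, subtract $J(v,\pi^\star)=\hat r$ from \eqref{eq:key}. This gives $(1+\kappa)v\,d(v)\le(v-\hat v)\sup d$. Hence $\sup d\le(1-\hat v/c)\sup d$, and $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
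Suppose a policy has worst-case regret $\alpha r\le\alpha\hat r$. By Lemmas~\ref{lem:nec} and~\ref{lem:floor}, some $r$-safe set contains the floor plan. This set is also $\hat r$-safe. Apply \eqref{eq:safe} to the floor plan at $m^\star$ and use Lemma~\ref{lem:comp}:
\begin{equation}\label{eq:tight}
r\ge\int_0^c(\nu_{\pi^\star}-m^\star)+\beta\pi^\star=J(c,\pi^\star)=\hat r .
\end{equation}
With the upper bound, this gives $\bar R=\alpha\hat r=\alpha\rho+(\lambda-1)t$.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
At $\bar u$ we have $q=1-1/\lambda$ and $h=\beta q$. So $t(\bar u)\le\alpha\rho(\bar u)$ is equivalent to $1/\alpha+1/\lambda\le1$, and the hypotheses give $u^\star=\bar u$. By \eqref{eq:end}, $\hat r=\hat v=c(1-1/\lambda)^{1+\kappa}$, which is the stated value.

Let $K$ consist of the plans $(v,0,b(v))$ for $v\in[\hat v,c]$ and the private contracts $(v,0,v)$ for $v<\hat v$. We check that $K$ is $(\hat r,0)$-safe. For a private contract, the left side of \eqref{eq:safe} is at most $v(1-m)+\beta vm\le\hat v$.

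For the other plans, bound $\mu_\pi$ by $1$ below $\hat v$ and by $\min\{1,\pi/b\}$ above. If $\pi>b(\hat v)$, the left side of \eqref{eq:safe} is at most $J(v,\pi)\le\hat r$. If $\pi\le b(\hat v)$, the resulting bound does not depend on $v$, as in Lemma~\ref{lem:J}. It equals $\hat v-(1+\kappa)q^\star\pi+\gamma\pi=\hat v$. Lemma~\ref{lem:ver} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:help}]
(i) If $\bar T=0$, then $u^\star=u_0$, $t=0$ and $\rho=c\,\ee^{\beta-1}$. All the plans of Theorem~\ref{thm:exact} belong to $\mathcal C_{\ls}$.

(ii) With a linear cost and small $\bar T$, we have $t(u^\star)=\bar T$. By \eqref{eq:ode}, $(1+\kappa)q'(u_0)=-1/(u_0(u_0-1))$. It follows that $t'(u_0)=-cq'(u_0)>0$ and $\rho'(u_0)=(1+\kappa)cq'(u_0)$. So the derivative of $\bar R$ is $-\alpha(1+\kappa)+\lambda-1=-1$. A general $\Gamma$ that is finite at some $T>0$ lies, by convexity, below a linear cost with an arbitrarily small positive cap. Since $\bar R$ is nondecreasing in $\Gamma$, the claim follows.
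\end{proof}

\section{Proof of Theorem~\ref{thm:nec}}

\begin{proof}[Proof of (i)]
Fix an optimal policy and $Y\ge1$. Let $K_Y$ be the $\hat r$-safe set of Lemma~\ref{lem:nec}. Schemes with $z\le\tau(\hat r)$ give revenues of at most $\tau(\hat r)<\pi^\star$, so they can be ignored. Since $\ls>0$, plans with $v\le c$ come from schemes with $w(Y)-w(0)\ge\ls Y$.

Suppose some plan had $L(m')=\pi^\star$ with $m'<m^\star$. Then \eqref{eq:safe}, Lemma~\ref{lem:comp} and the equalities in \eqref{eq:tight} would give
\[
\hat r\ge\int_0^1(\mu_{\pi^\star}-m')^++\beta\pi^\star>\hat r .
\]
So $\mu_{\pi^\star}\ge m^\star$ on $[0,1]$, and no scheme gives more than $\pi^\star=cm^\star$ at the mean $m^\star$.

Suppose $m^\star<1$. By \eqref{eq:exit} and \eqref{eq:tight},
\[
\int_0^1\mu_{\pi^\star}\le\hat r+\pi^\star=\int_0^c\nu_{\pi^\star}+(1-c)m^\star .
\]
Hence $\mu_{\pi^\star}=\nu_{\pi^\star}$ almost everywhere on $(0,c)$. By monotonicity of $\mu_{\pi^\star}$ and continuity of $\nu_{\pi^\star}$, we get $\mu_{\pi^\star}(c)=m^\star$. So there are plans with $v_j\le c$ and $L_j(m_j)=\pi^\star$, where $m_j\downarrow m^\star$. Their slopes $(z_j-\pi^\star)/(1-m_j)$ are bounded, so $L_j(m^\star)\to\pi^\star$.

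Suppose $m^\star=1$. Then $u^\star=\bar u$, $\kappa=0$ and $\hat r=\beta c=1-c$. Assume that all plans with $v\le c$ have $z\le\pi$, for some $\pi\in(\tau(\hat r),c)$. Then $\mu_\pi=1$ on $[0,c]$. With $m=\mu_\pi(1)$, \eqref{eq:exit} gives $0<c-\pi\le(1-c)(1-m)$. So $m<1$, and \eqref{eq:key} at $v=1$ gives
\[
c(1-m)\le\beta(c-\pi)\le\beta^2c(1-m).
\]
This contradicts $\beta<1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose a tax system $(\omega,\psi)$ is optimal. Let $\Psi(Y)=\sup_{0\le y\le Y}(\psi(y)-\psi(0))$. A scheme with gross wage $g$ at output $Y$ has
\[
L(m^\star)=\psi(0)+m^\star\,\frac{\psi(Y-g)-\psi(0)}{Y}.
\]
By (i), $\Psi(Y)=Y(\pi^\star-\psi(0))/m^\star$ for all $Y\ge1$. Lemma~\ref{lem:nec} gives $\psi(0)\le\tau(\hat r)<\pi^\star$, so $\Psi$ is strictly increasing on $[1,\infty)$.

Again by (i), the supremum $\Psi(Y)$ is approached with gross wages $g$ such that $\omega(g)-\omega(0)\ge\ls Y$. Since $\omega$ grows at most linearly, there is $\delta\in(0,1)$ such that these wages satisfy $g\ge\delta Y$ for all large $Y$. So $\Psi(Y)=\Psi((1-\delta)Y)$ for all large $Y$, a contradiction.
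\end{proof}

\section{Proof of Proposition~\ref{prop:ext}}

The proofs above use the definition of regret only through Lemmas~\ref{lem:nec} and~\ref{lem:ver}, and through the trivial bound for the empty policy. It suffices to check the two lemmas.

(i) The informed benchmark lies between $0$ and $\alpha S^\star$, so Lemma~\ref{lem:ver} still holds. Step 1 of Lemma~\ref{lem:nec} uses only that the benchmark is nonnegative. In Step 3 we have $k=0$, and the private contract $w(y)=y$ attains $\alpha S^\star$.

In Step 4 we may assume $\pi<1$, since \eqref{eq:exit} is otherwise trivial. Include the point $\pi-\tau$ among the $\xi_j$. By \eqref{eq:basic}, $\mu_\pi(\pi-\tau)=1$. So the plan $(\pi-\tau,0,\pi)$ induces the last action, which has mean $1$. It leaves the firm zero profit and requires the subsidy $\tau\le\bar T$, which carries no excess burden. The benchmark is therefore at least $\alpha(m_N-e_N-\pi)$, as needed.

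(ii) The technologies in Lemma~\ref{lem:nec} have finitely many actions, two output levels, and costs that increase with the mean. They satisfy the restriction.

(iii) Waste only raises the loss, so Lemma~\ref{lem:nec} still holds. Under the policies of Lemma~\ref{lem:ver}, a firm that uses a plan with $T<0$ would gain $|T|$ by switching to the private contract with the same piece rate. Tax receipts therefore vanish along every equilibrium sequence, and the bound is unchanged. \qed

\begin{thebibliography}{9}
\bibitem[Baron and Myerson(1982)]{BM} Baron, D. P. and Myerson, R. B. (1982). Regulating a monopolist with unknown costs. \emph{Econometrica}, 50(4):911--930.
\bibitem[Carroll(2015)]{Carroll} Carroll, G. (2015). Robustness and linear contracts. \emph{American Economic Review}, 105(2):536--563.
\bibitem[Doligalski et al.(2023)]{DNW} Doligalski, P., Ndiaye, A. and Werquin, N. (2023). Redistribution with performance pay. \emph{Journal of Political Economy Macroeconomics}, 1(2):371--402.
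\bibitem[Durandard and Ghersengorin(2025)]{DG} Durandard, T. and Ghersengorin, A. (2025). Robust regulation of labour contracts. arXiv:2411.04841, version of September 2025.
\bibitem[Gerritsen(2023)]{Gerritsen} Gerritsen, A. (2023). To redistribute or to predistribute? The minimum wage versus income taxation when workers differ in both wages and working hours. CESifo Working Paper 10734.
\bibitem[Guo and Shmaya(2019)]{GS} Guo, Y. and Shmaya, E. (2019). Robust monopoly regulation. arXiv:1910.04260.
\bibitem[Laffont and Tirole(1986)]{LT} Laffont, J.-J. and Tirole, J. (1986). Using cost observation to regulate firms. \emph{Journal of Political Economy}, 94(3):614--641.
\bibitem[Lee and Saez(2012)]{LS} Lee, D. and Saez, E. (2012). Optimal minimum wage policy in competitive labor markets. \emph{Journal of Public Economics}, 96(9--10):739--749.
\bibitem[Stratton(2026)]{Stratton} Stratton, J. (2026). Setting minimum wages as regulating a monopsonist with unknown productivity. Working paper, Harvard University.
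\end{thebibliography}

\end{document}
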